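# On Macroscopic Synchronization at Arbitrarily Weak Convexity in Lattice Models with Open Boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a lattice of pulse-coupled threshold units, a convex driving favors synchrony and open boundaries work against it. For the Feder–Feder (FF) and Olami–Feder–Christensen (OFC) models, the known analytical conditions for relaxation oscillations require a convexity $\gamma>\ln 2$. We prove that macroscopic relaxation oscillations exist for every $0<\gamma<\ln 2$ as well. At weak coupling, and for an open set of initial states of the $L\times L$ lattice, one avalanche of at least $(L-2)(L-4)$ sites recurs in every period, forever. The result is uniform in $L$. It holds for all small couplings in the FF model, and for a set of couplings of density one at zero in the OFC model. The boundary does not lock, and we compute the rate at which it slips.

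## 1. Introduction

Pacemaker cells, neurons and blocks on a fault can all be modeled as units that charge slowly, reach a threshold and discharge onto their neighbors. A population of such units may end up firing together. It may also produce avalanches of all sizes, the signature of self-organized criticality (SOC) [1]. Two ingredients pull in opposite directions. A convex driving makes a late pulse more effective than an early one, which synchronizes a globally coupled population [2,3]. An open boundary creates units that receive fewer pulses and run more slowly. With a linear driving, their influence invades the whole lattice [4–7].

Corral *et al.* [8] and Pérez *et al.* [9] studied this competition in the FF [10] and OFC [11] models. They derived conditions under which an avalanche that sweeps the lattice repeats itself, which define region A of their phase diagrams. Both conditions require the convexity to exceed $\ln 2$, however weak the coupling. Just outside that region, in region B, their simulations showed avalanches with sizes of order $1$, $L$ and $L^2$. Further numerical work appears in Refs. [12,13]. Exact results are available for linear driving with periodic boundaries [14] and for a directed ring with refractory units [15]. To our knowledge, no proof of macroscopic synchrony has been given in region B.

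We show that $\ln 2$ is only the threshold for locking the outermost layer. At weak coupling, the threshold for a macroscopic relaxation oscillation is zero. Below $\ln 2$ the boundary slips indefinitely, but the damage it causes need never penetrate beyond the second layer.

Section 2 defines the models and states the result. Section 3 analyzes a slow unit slipping past a fast one. Section 4 assembles the lattice, first for integrate-and-fire oscillators and then for the spring-block model. Section 5 collects the conclusions and open questions.

## 2. Continuously Driven Models

### 2.1. *Driving and interaction rules*

Each site of $\{1,\dots,L\}^2$ carries an energy $E\in[0,1)$, subject to Peskin's driving

$$\frac{dE}{dt}=\gamma(C-E),\qquad C=\frac1{1-e^{-\gamma}}.\tag{1}$$

When a site reaches $1$, an instantaneous avalanche develops in rounds $0,1,2,\dots$. In each round, every site with $E\ge1$ fires:

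$$E_{nn}\to E_{nn}+\begin{cases}\varepsilon&\text{(FF)}\\ \varepsilon E&\text{(OFC)}\end{cases},\qquad E\to0.\tag{2}$$

Boundaries are open, and there is neither noise nor a refractory time. If the driving brings two neighbors to threshold at the same instant, the one with more neighbors fires first and the other waits one round. With this convention, neighbors never fire in the same round on the orbits considered below.

We write

$$\lambda=e^{-\gamma},\qquad \eta=1-\lambda,\qquad d=2\lambda-1,\qquad \kappa=\frac{\varepsilon}{\gamma(C-1)}.$$

For $0<\gamma<\ln2$, both $\eta$ and $d$ are positive. Throughout, $\gamma$ is fixed and $\varepsilon\to0$. The symbols $O$, $o$ and $\asymp$ (equality up to positive constant factors) are uniform in $L$, in time and in the initial state. The constants $c_i>0$ depend only on $\gamma$.

A *cycle* of a site is the interval between two of its firings. If the site was reset at $t_*$ and has since received pulses $\varepsilon_j$ at times $s_j$, then

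$$E(t)=C\big(1-e^{-\gamma(t-t_*)}\big)+\sum_j\varepsilon_je^{-\gamma(t-s_j)}.\tag{3}$$

Call $X=(E-1)/\varepsilon$ the *excess*. At most four pulses arrive per round, so by induction $X\le8$. All pulses therefore have size $\varepsilon(1+O(\varepsilon))$ in both models. If $t-t_*=1-\kappa\sigma$, with $\sigma$ and the number of pulses bounded, Eq. (3) gives

$$X=\sum_je^{-\gamma(t-s_j)}-\sigma+O(\kappa).\tag{4}$$

Each term of the sum is the *weight* of a pulse, and lies in $[\lambda,1]$. It equals $\lambda+O(\kappa)$ for a pulse received within $O(\kappa)$ of the reset, and $1+O(\kappa)$ for one received within $O(\kappa)$ of $t$. Since $E$ increases throughout a cycle, a premature firing is excluded by checking $X<0$ at the last moment.

### 2.2. *Relaxation oscillations*

The conditions for region A found in Refs. [8,9] are

$$\varepsilon\le\frac{2-C}{4}\quad\text{(FF)},\qquad \varepsilon\le\frac{\sqrt{C^2-52C+164}-C-6}{16}\quad\text{(OFC)},$$

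the second within a mean-field approximation. Both need $C<2$, that is, $\gamma>\ln2$.

Equation (4) shows why. Let an avalanche spread from an interior seed, each site firing in the round given by its lattice distance from the seed. The seed receives four pulses just after its reset, so the period is $T=1-4\lambda\kappa+O(\kappa^2)$. Consider a site with $j$ neighbors closer to the seed and $l$ farther away. One period later it has, up to $O(\kappa)$,

$$X=(l-4)\lambda\ \text{ before the inner pulses},\qquad X=j+(l-4)\lambda\ \text{ after them}.\tag{5}$$

Interior sites have $j+l=4$ and fire again whenever $\lambda<1$. Boundary sites with $(j,l)=(1,2)$ or $(2,0)$ need $\lambda<1/2$. Thus for $\gamma>\ln2$ and small $\varepsilon$, all $L^2$ sites fire in every period. Our result concerns smaller convexities.

**Theorem.** *Let $0<\gamma<\ln2$. There is a set $\mathcal E$ of couplings such that, for every $\varepsilon\in\mathcal E$ and every $L\ge7$, the following holds for all time and for all initial states in a ball of radius $\varepsilon^2$ in the maximum norm.*

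1. *A fixed interior site starts an avalanche once per period $T=1-4\lambda\kappa+O(\kappa^2)$. This avalanche always contains at least $(L-2)(L-4)$ sites. It contains all $(L-2)^2$ interior sites in all but a fraction $O(\varepsilon)$ of the periods.*
2. *All other avalanches are confined to the two outer layers.*
3. *Each side falls one firing behind the interior every $\frac{C}{2\varepsilon}\ln\frac{C}{C-2}+O(1)$ periods. Each corner falls behind at twice this rate.*

*For the FF model, $\mathcal E$ is an interval $(0,\varepsilon_0(\gamma))$. For the OFC model, $|\mathcal E\cap(0,\varepsilon)|/\varepsilon\to1$ as $\varepsilon\to0$.*

Oscillations of this kind cannot be continued to a concave driving. Suppose that every site fires at most once per period, and that an interior seed fires all four of its neighbors in each of its avalanches. For $\gamma<0$ all weights are at most $\lambda$, and $\lambda>1$. A site firing in round 1 would then have $X\le1+3\lambda-4\lambda+O(\kappa)<0$, which is impossible. The threshold $\gamma=0$ is therefore sharp for such states at weak coupling.

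## 3. Synchronization of Two Units

Consider two neighbors $F$ (fast) and $S$ (slow), where $F$ has more neighbors than $S$. The site $F$ is also adjacent to a *clock*, which fires at times $K_j$ and never in round 0. Suppose that, during some stretch of time, there are bounded numbers $r_j$ with $r_{j+1}=r_j+o(1)$ such that:

- **(A)** $K_{j+1}-K_j=1-\kappa(r_j+2\lambda+o(1))$.
- **(B)** In each cycle, the pulses that $F$ or $S$ receives from its remaining neighbors have total weight $r_j+o(1)$. They arrive at least a fixed positive time before the cycle ends.

The *delay* of a firing of $F$ is the time since the last clock pulse, in units of $\kappa$. We say that $F$ is *on time* if it fires in the round after the clock. The *lag* $\theta$ of a firing of $S$ is the time since the last clock pulse. A *passage* is a cycle of $S$ that contains two clock pulses.

**Lemma 1.** *Assume that initially $F$ is on time and the lag of $S$ is at a fixed positive distance from $0$ and $1$. Then:*

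*(a) $F$ fires exactly once after each clock pulse, with delay at most 2. It is on time except in $O(1)$ cycles at and after each passage, which we call the recovery.*

*(b) Outside passages, the lag grows by $\kappa(2\lambda-e^{-\gamma\theta}+o(1))$ per cycle. Outside passages and recoveries, $S$ is fired by the driving.*

*(c) If $S$ fires at $K_j+\kappa x$ with $x$ bounded, it next fires at $K_{j+1}+\kappa x'$, where*

$$x'=\Psi(x)+o(1),\qquad\Psi(x)=\min\{x+\lambda,\ \max(x,0)+d\}.\tag{6}$$

*In particular, $S$ loses between $(d-o(1))\kappa$ and $(\lambda+o(1))\kappa$ to the clock in every cycle.*

*Proof.* Let $F$ and $S$ have last fired at $K_j+\kappa y$ and $K_j+\kappa x$. At time $K_{j+1}+\kappa z$, Eq. (4) together with (A) and (B) gives

$$X_F=z-y-2\lambda+W_F+o(1),\qquad X_S=z-x-2\lambda+W_S+o(1).\tag{7}$$

Here $W_F$ is the weight that $F$ has received from the clock and from $S$, and $W_S$ is the weight that $S$ has received from $F$. The second formula only requires $z-x$ to be bounded.

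*Ordinary cycles.* Suppose that $S$ fires after $F$ and before the next clock pulse, with lag $\theta$. Then $F$ receives one pulse from $S$, of weight $w\in[\lambda,1]$. Until the clock pulse arrives, $X_F\le-d+o(1)$. Afterwards

$$X_F=z-y+(1+w-2\lambda)+o(1),\qquad 1+w-2\lambda\ge\eta.$$

The new delay is thus at most $\max(0,y-\eta)+o(1)$, and $F$ is on time if $y\le\eta/2$.

Since $x\ge y$, we have $X_S\le-d+o(1)$ even after this new firing of $F$. Its pulse weighs $e^{-\gamma\theta}+o(1)$ at the end of the cycle of $S$. So $S$ is fired by the driving, with the increment stated in (b), unless a second clock pulse comes first. In that case a passage occurs.

*Passages.* Of order $1/\kappa$ ordinary cycles precede each passage, so $F$ is on time when it begins. We may take $y=0$, $-\lambda-o(1)<x\le0$ and $W_S=\lambda+o(1)$. When the next clock pulse arrives, $F$ has no pulse from $S$ and stays below threshold. Left alone, $F$ would fire at $z=d+o(1)$ and $S$ at $z=x+\lambda+o(1)$. There are two cases.

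(i) *$F$ fires first*, which includes a tie. Its pulse gives $X_S=\lambda-x+o(1)>0$, so $S$ follows at once. Hence $x'=y'=d+o(1)$.

(ii) *$S$ fires first.* Its pulse gives $X_F=z+2\eta+o(1)>0$, so $F$ follows at once. Hence $x'=y'=x+\lambda+o(1)\le d+o(1)$. In the next cycle $F$ has no pulse from $S$. It reaches threshold at $z=y'+d+o(1)$, ahead of $S$ by the margin $\lambda-d=\eta$. Its pulse gives $X_S=\lambda+o(1)>0$, so both fire at $z=x'+d+o(1)\le2d+o(1)<2$.

In either case ordinary cycles resume, and the delay vanishes after $O(1)$ of them. Collecting the increments gives Eq. (6). ∎

We shall use that $\Psi$ is nondecreasing and 1-Lipschitz, and that it is constant on $[-\eta,0]$.

## 4. Synchronization of the Lattice

### 4.1. *The firing pattern*

Choose a seed $s$ with $4\le s_1,s_2\le L-3$, and denote its firing times by $t_n$. The *core* is $\{3,\dots,L-2\}^2$. We describe the bottom side $A$ and the corner $c=(1,1)$, where $A$ meets the left side $B$. Every statement applies also to the other sides and corners. Put

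$$F=(s_1,2),\quad S=(s_1,1),\quad p=(2,2),\quad q=(2,1),\quad q'=(1,2).$$

The pattern to be maintained is the following.

- **(P1)** A core site fires only at the times $t_n$, in the round given by its lattice distance from $s$.
- **(P2)** For $3\le i\le L-2$, the sites $(i,2)$ and $(i,1)$ repeat each firing of $F$ and $S$, respectively, $|i-s_1|$ rounds later. They fire at no other time.
- **(P3)** $F$ fires once after each firing of $(s_1,3)$, and $q$ fires once after each firing of $(3,1)$. Both have delay at most 2.
- **(P4)** $p$ fires once per period, one round after the later of $(3,2)$ and $(2,3)$.

Let the sides $A$ and $B$ fire at $t_n+\alpha$ and $t_n+\beta$. Write the nearest firing time of the corner to $t_n+\alpha+\beta$ as $t_n+\alpha+\beta+\chi$. The corner then lags behind $A$ by $\beta+\chi$ and behind $B$ by $\alpha+\chi$.

Put $\rho=d/20$, and call a side *near* if its lag is within $\rho$ of a multiple of $T$. We need two conditions, which keep different passages from interfering:

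- **(H1)** The lags of two adjacent sides are never both within $2\rho$ of a multiple of $T$.
- **(H2)** $|\chi|\le\kappa^{1/3}$ at every corner.

**Lemma 2.** *In both models, the pattern persists as long as (H1) and (H2) hold. Lemma 1 applies at all times to the pair $(F,S)$ with clock $(s_1,3)$. It applies to the pair $(q,c)$ with clock $(3,1)$ whenever $A$ is not near. When $A$ is near, $q$ is on time.*

*Proof.* We argue by induction over the rounds of successive avalanches.

*The core.* The outer neighbors of a core site fire once per period, after it and within $2\kappa$. So Eq. (5) applies with $j+l=4$. The excess is $-j\lambda+O(\kappa)<0$ before the inner pulses and $j\eta+O(\kappa)>0$ after them. This gives (P1) and the value of $T$.

*The axial pair.* By (P2), each of $F$ and $S$ receives two pulses from its own row just after its reset. Hence (A) and (B) hold with $r_j=2\lambda$. Lemma 1 gives (P3) for $F$.

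*The rows.* Let $V$ be a site in (P2) at distance $j\ge1$ from the axis, and let $Y$ be the axial site that it should copy. The neighbors above and below $V$ repeat the firings of those of $Y$, $j$ rounds later.

Along the row, $Y$ receives two pulses of weight $\lambda+O(\kappa)$. The site $V$ receives one such pulse from its outer neighbor, which by (P3) and (P4) is true also at the ends of the row. Its inner neighbor fires one round before $V$ is due. At corresponding moments, therefore,

$$X_V=X_Y-\lambda+O(\kappa)\ \text{ before the inner pulse},\qquad X_V=X_Y+\eta+O(\kappa)\ \text{ after it}.\tag{8}$$

We have $X_Y\le0$ until the pulses that fire $Y$, or until the driving fires it, and $X_Y\ge0$ when it fires. So $V$ fires exactly when it is due, which gives (P2).

*The site $p$ when neither side is near.* Both second rows are on time, so $(3,2)$ and $(2,3)$ fire in the same round. Each of $q$ and $q'$ sends $p$ exactly one pulse per cycle. Thus $X_p\le2-4\lambda+O(\kappa)<0$ before the inner pulses, and $X_p\ge2\eta+O(\kappa)>0$ after them.

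*The sites $p$ and $q$ when $A$ is near.* By (H1), $B$ is not near, so $(2,3)$ fires as a core site would. Then $p$ and $q$ simply extend the two rows of $A$.

By (H1) and (H2), their outer neighbors $q'$ and $c$ are out of phase with them by at least $\rho$. Each therefore sends exactly one pulse per cycle, with a weight in $[\lambda,1]$ instead of $\lambda$. This raises both expressions in Eq. (8) by an amount in $[0,\eta]$. Since $-\lambda+\eta=-d<0$, the argument for the rows still applies. It gives (P4) and shows that $q$ is on time.

*The site $q$ when $A$ is not near.* By Lemma 1(b), the cycles of the clock $(3,1)$ last $1-\kappa(2\lambda+e^{-\gamma\alpha}+o(1))$. The remaining pulse of $q$ comes from $p$, a time $\alpha+O(\kappa)$ before the cycle of $q$ ends. The remaining pulse of $c$ comes from $q'$, a time $\alpha+\chi+O(\kappa)$ before the cycle of $c$ ends. Hence (A) and (B) hold with $r_j=e^{-\gamma\alpha}$, and Lemma 1 gives (P3) for $q$.

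It remains to check the transitions between the last two cases. When $A$ stops being near, $q$ is on time and $c$ is at least $\rho$ out of phase with it, as Lemma 1 requires. A passage of the pair $(q,c)$ occurs only when $\beta+\chi$ is within $O(\kappa)$ of a multiple of $T$. By (H1), this is at least $c_1/\kappa$ cycles before $A$ becomes near again, so $q$ has recovered by then. ∎

### 4.2. *The corners*

We now show that (H2) maintains itself. At $\chi=0$, the corner loses $\kappa(4\lambda-e^{-\gamma\alpha}-e^{-\gamma\beta})$ per cycle to leading order, which is the sum of the losses of the two sides. The fate of $\chi$ is therefore decided at the next order.

If a site fires at $t$ and is next fired by the driving at $t'$, Eq. (3) gives exactly

$$(C-1)e^{\gamma t'}=Ce^{\gamma t}-\sum_j\varepsilon_je^{\gamma s_j}.\tag{9}$$

Put $a=e^{\gamma\alpha}$, $b=e^{\gamma\beta}$ and $u=e^{\gamma(\alpha+\beta+\chi)}$. A *step* replaces $t_n$ and the three firings by their successors. Call it *regular* if no passage or recovery is in progress and $\alpha+\chi,\ \beta+\chi>0$. For the FF model, Eq. (9) shows that in a regular step

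$$a'=(1+2\mu)a-\nu,\qquad b'=(1+2\mu)b-\nu,\qquad u'=(1+4\mu)u-\nu(a'+b'),\tag{10}$$

with

$$\mu=\frac{\varepsilon}{C-4\varepsilon},\qquad\nu=\frac\varepsilon{C-1},\qquad\Gamma:=e^{\gamma T}=\frac{C-4\varepsilon}{C-1}.$$

With the OFC model in view, we allow errors $o(\kappa^2)$ in Eq. (10). About the constants we use only

$$\mu=\lambda\gamma\kappa+O(\kappa^2),\qquad\nu=\gamma\kappa+O(\kappa^2),\qquad\Gamma=\lambda^{-1}+O(\kappa).\tag{11}$$

Let $a_*=\nu/2\mu=1/(2\lambda)+O(\kappa)$, which is less than 1. Define

$$m=\frac{ab-u}{(a-a_*)(b-a_*)}.$$

This equals $-\chi$ times a factor bounded above and below by positive constants.

*Regular stretches.* From Eq. (10), up to $o(\kappa^2)$,

$$a'-a_*=(1+2\mu)(a-a_*),\qquad a'b'-u'=(1+4\mu)(ab-u)+4\mu^2(ab-a_*^2).$$

The last term is positive and of order $\kappa^2$. By (H1), a regular stretch between passages has $\asymp1/\kappa$ steps. Hence

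$$m_{\rm end}=(1+O(\kappa))\,m_{\rm start}+D,\qquad c_2\kappa\le D\le c_3\kappa.\tag{12}$$

*A passage.* Suppose that a stretch ends with $m=m_0>0$, so that $\chi<0$. The corner then cannot reach a passage before one of the sides does. Say that $A$ reaches its passage, with $\alpha=T+\kappa x$ and $x\le0$.

Relabel by replacing $t_n$ and the firing of $B$ by their successors, keeping the firings of $A$ and $c$. Now $\alpha=\kappa x$, and $\chi$ has decreased by the increment of $\beta$. Up to $O(\kappa)$, this multiplies $ab-u$ by $\lambda$ and changes $a-a_*$ from $1/(2\lambda)$ to $d/(2\lambda)$. So $m$ becomes $(\lambda/d)m_0+O(\kappa)$.

The corner now fires ahead of $B$, by the time $|\chi|+O(\kappa)$. By Lemma 1 it reaches its own passage after $M$ steps, where $M\kappa$ is comparable to $m_0$ up to $O(\kappa)$. During these steps it receives the current pulse of $B$ rather than the next one. The term $\nu b'$ in Eq. (10) is thus replaced by $\nu b/\Gamma$, and

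$$m'=m-\frac{\nu\eta\,g(b)}{a-a_*}+O(\kappa^2),\qquad g(b)=\frac b{b-a_*}.$$

The passages and recoveries themselves occupy $O(1)$ steps, each of which changes $a$, $b$, $u$ and $m$ by $O(\kappa)$.

Let $a_1,b_1,m_1$ be the values when the recoveries are over. At that point $u=b_1+O(\kappa)$, so

$$m_1=g(b_1)\frac{a_1-1}{a_1-a_*}+O(\kappa).$$

Since $a-a_*$ grows geometrically and $a_*/(1-a_*)=1/d+O(\kappa)$, we also have

$$\sum\frac{\nu}{a-a_*}=\frac1d\,\frac{a_1-1}{a_1-a_*}+O(\kappa).$$

Summing the decrements of $m$ gives

$$\frac\lambda dm_0-m_1=\frac\eta dm_1+\eta\sum\frac{\nu\,[g(b)-g(b_1)]}{a-a_*}+O(\kappa).$$

Because $d+\eta=\lambda$, this says that $m_0-m_1$ is $\eta d/\lambda$ times the last sum, up to $O(\kappa)$. The variable $b$ grows by $\asymp\kappa$ per step, and $-g'\asymp1$. The sum is therefore $\asymp(M\kappa)^2$, and

$$m_0-c_4m_0^2-O(\kappa)\le m_1\le m_0-c_5m_0^2+O(\kappa).\tag{13}$$

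*The sign of $m$.* Fix a large constant $K$. If $m_0>K\kappa$, Eq. (13) and (H2) give $m_1>0$.

If $m_0\le K\kappa$, we compare the two passages directly. After the relabeling, the position of $A$ relative to the core is $\alpha/\kappa$. The position of $c$ relative to $B$ is $(\alpha+\chi)/\kappa$. Both are bounded, and the second is smaller. By Lemma 1(c), each step applies the same map $\Psi$ to both, up to $o(1)$. Only boundedly many steps are needed to complete the recoveries. As $\Psi$ is nondecreasing and Lipschitz, we end with $\chi\le o(\kappa)$, that is, $m_1\ge-o(\kappa)$.

In both cases Eq. (12) makes $m$ positive again by the end of the next regular stretch. The values $m^{(j)}$ at the ends of successive stretches therefore satisfy

$$0<m^{(j+1)}\le m^{(j)}-c_5\big(m^{(j)}\big)^2+c_6\kappa.$$

Suppose that the first stretch starts with $m=o(\kappa)$. Induction then gives $m^{(j)}=O(\sqrt\kappa)$, and the estimates above give the same bound at intermediate times. Thus

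$$\chi=O(\sqrt\kappa)\tag{14}$$

for as long as the pattern and (H1) hold. This is stronger than (H2).

### 4.3. *Integrate-and-fire oscillators*

We next choose the initial states and prove (H1) for the FF model. Let $k=\lfloor1/(4\kappa)\rfloor$. Start from the lag $T-\kappa\eta/2$ and iterate the first relation in Eq. (10) backwards. Use $k$ steps to fix the lag of the two horizontal sides, and $2k$ steps for the two vertical sides. No side is then near. Set $\chi=0$ at all corners.

Lay out one cycle of the pattern with these lags, with all sites on time and with pulses of size $\varepsilon$. Read off the energies from Eq. (3), at an instant at a fixed distance from all firing times. Our initial states are those within $\varepsilon^2$ of this one. Such a perturbation changes the excesses in the first cycle by $O(\kappa)$ and the firing times by $O(\kappa^2)$, which all the estimates above tolerate.

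Each side reaches its first passage at $x=-\eta/2+o(1)$, so case (i) of Lemma 1 occurs. The site $F$ was on time and has no pulse from $S$. It therefore fires at a delay that does not depend on the initial state, and the avalanche leaves $E_F=3\varepsilon$ and $E_S=2\varepsilon$.

By (P1) and (P2), the axial pair is an autonomous system driven by an exactly periodic clock. From its first passage on, each of the four sides thus follows exactly the same sequence of lags. The horizontal sides are $k$ firings further along it than the vertical ones. Before the first passage the same holds up to $o(\kappa)$.

By Lemma 1, the accumulated lags of adjacent sides always differ by an amount in

$$[\,d/4-o(1),\ \lambda/4+o(1)\,].\tag{15}$$

Since $4\rho=d/5$, this gives (H1) with a fixed margin.

The argument now closes. The pattern lasts as long as (H1) and (H2) hold. While it lasts, Eqs. (14) and (15) give both conditions with margins much larger than the change $O(\kappa)$ in one cycle. Hence all three hold forever.

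By (H1), at least two opposite second rows are on time in every period. The avalanche of the seed thus contains at least $(L-4)^2+2(L-4)=(L-2)(L-4)$ sites. Outside the $O(1)$ cycles of each recovery, it contains the whole interior.

Finally, a side needs $N+O(1)$ cycles to go from one passage to the next, where

$$N=\frac{\ln[(\Gamma-a_*)/(1-a_*)]}{\ln(1+2\mu)}=\frac C{2\varepsilon}\ln\frac C{C-2}+O(1).\tag{16}$$

By Eq. (14), the accumulated lag of a corner is the sum of those of its two sides, up to $o(1)$. This proves the theorem for the FF model.

### 4.4. *Spring-block model*

Lemmas 1 and 2 were proved for both models. For the OFC model, two things remain: to recover Eq. (10), and to replace the exact identity between the sides used in Section 4.3.

A site that fires with excess $X$ now emits $\varepsilon(1+\varepsilon X)$. In a regular step, Eqs. (5), (7) and (8) give the following excesses, up to $o(1)$.

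| Site | Excess at firing |
|---|---|
| Neighbors of the seed, and row neighbors of $S$ | $\eta$ |
| $F$ and $q'$ | $1-2\lambda+\lambda a$ |
| $q$ | $1-2\lambda+\lambda b$ |

Insert these in Eq. (9), use $u=ab+o(1)$, and put $\varepsilon_1=\varepsilon(1+\varepsilon\eta)$. We obtain $e^{\gamma(t_{n+1}-t_n)}=\Gamma+o(\kappa^2)$, and Eq. (10) with errors $o(\kappa^2)$, where now

$$\Gamma=\frac{C-4\varepsilon_1}{C-1},\qquad\mu=\frac{\varepsilon_1}{C-4\varepsilon_1}-\frac{\lambda\varepsilon^2}{2(C-1)},\qquad\nu=\frac{\varepsilon[1+\varepsilon(1-2\lambda)]}{C-1}.$$

These constants satisfy Eq. (11), so Section 4.2 applies. We define the initial states and $N$ as in Section 4.3, using the new constants.

Number the firings of a side. If firing $i$ opens a passage at position $x$, put $\tau=i-x/\lambda$. The next firing is at position $\Psi(x)+o(1)$, and during the recovery the position grows by $d+o(1)$ per cycle. The errors in Eq. (10) add up to $o(\kappa)$ between passages. After $j$ further firings, therefore,

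$$a-a_*=(1+2\mu)^{\,j+\Psi(x)/d}(1-a_*)+o(\kappa).$$

Close to the next passage the position grows by $\lambda+o(1)$ per cycle. It follows that

$$\tau_{\rm next}=G(\tau)+N+o(1),\qquad G(i+\phi)=i+1-\min\Big\{1,\frac{\lambda(1-\phi)}d\Big\}\quad(0\le\phi\le1).\tag{17}$$

The map $G$ is continuous and nondecreasing, with $G(\tau+1)=G(\tau)+1$. It is flat on each interval $[i,i+\eta/\lambda]$ and has slope $\lambda/d>1$ elsewhere. Circle maps with a flat piece are known to lock for almost every parameter [16,17]. We give the short argument for this case.

Let $\tau_0=\eta/(2\lambda)$ and $\tau_{j+1}=G(\tau_j)+N$. Call $N$ *good* if some $\tau_j$ with $j\ge1$ lies in the interior of a flat interval. This is an open condition on $N$ modulo 1.

As a function of $N$, $\tau_j$ is increasing and piecewise linear, and it grows by $j$ when $N$ grows by 1. Its slope is at least $(\lambda/d)^{j-1}$ wherever $\tau_1,\dots,\tau_{j-1}$ avoid the flat intervals. The values modulo 1 that are not good thus have measure at most $j(d/\lambda)^{j-1}$ for every $j$, and hence measure zero.

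Fix a compact set of good values. On it, the return to a flat interval takes boundedly many iterations and has a uniform margin. The errors in Eq. (17) are then amplified by a bounded factor, and they are erased at each return.

For small $\varepsilon$, every side therefore follows the sequence $\tau_j+k$ or $\tau_j+2k$ up to $o(1)$, uniformly in $j$. Up to $O(\kappa)$, the four sides again run through a single sequence of lags, shifted by $k$ firings. This gives Eq. (15), and the rest of Section 4.3 is unchanged.

The function $\varepsilon N(\varepsilon)$ is analytic and positive at $\varepsilon=0$, so the fractional part of $N$ is equidistributed as $\varepsilon\to0$. Exhausting the good values by compact sets yields a set $\mathcal E$ of density one at zero. This completes the proof of the theorem. ∎

## 5. Conclusions

At weak coupling, the FF and OFC models with open boundaries have two distinct thresholds. Above $\gamma=\ln2$ the whole lattice can fire in one avalanche, as found in Refs. [8,9]. Between $0$ and $\ln2$, an avalanche of $L^2-O(L)$ sites can still recur forever, while the sides and corners fire separately. These states contain the three avalanche scales $L^2$, $L$ and $1$ reported in region B, and they extend to arbitrarily weak convexity.

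Three mechanisms protect the core. Convexity repairs the delay caused by each passage. The loss of memory at a reset keeps adjacent sides out of phase. A second-order balance ties the lag of each corner to the sum of the lags of its sides.

The theorem concerns an open set of initial states, and it does not assert that random initial conditions reach this set. It leaves out the single value $\gamma=\ln2$, dynamical noise and, for the OFC model, a set of couplings of density zero. The bound on the coupling depends on $\gamma$. Whether a synchronized core survives as $\gamma\to0$ at fixed $\varepsilon$, presumably behind a thicker boundary layer, remains open. The answer would help to decide how much convexity the critical state of the linear OFC model can tolerate.
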